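\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\poly}{\mathrm{poly}}

\title{Simpler Proofs for the Approximability of\\ Fixed Charge Transportation Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Fixed Charge Transportation (FCT) problem, $n$ sources supply $m$ sinks, and each route in use is billed a fixed fee plus a price per unit shipped. Chen, Li and Liang determined which of six variants of the problem have constant-factor approximations. They also gave an Efficient Parameterized Approximation Scheme (EPAS), with parameter $n$, for the pure variant, in which only fixed fees are billed.

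We reprove the classification and the EPAS with no loss in their guarantees. The $2$-approximation for the pure variant with sink-independent costs follows by charging the first edge of the $j$-th largest sink to the $j$-th most expensive edge of the optimum. For the pure variant with uniform costs, one local search with exchanges of constant size gives the ratio $6/5$, with no appeal to set packing theorems. The EPAS follows from one exchange of flow between two sinks. All the reductions are direct and deterministic.
\end{abstract}

\section{Introduction}

Fixed charges entered the study of transportation with the 1954 work of Hirsch and Dantzig (see \cite{HD68}). They model the price of opening a route, which does not depend on how much the route carries. Most later research on the Fixed Charge Transportation (FCT) problem concerns exact methods and heuristics.

The approximability of the problem was taken up by Chen, Li and Liang \cite{CLL}. Their main result is a classification of six variants, stated as a series of theorems that begins with a $2$-approximation for sink-independent costs. They also gave a parameterized approximation scheme, which has the longest proof in their paper. We know of no other proof of that $2$-approximation or of the scheme. The most restricted variant has an earlier history as the Minimum Common Integer Partition problem for two multisets. Chen, Liu, Liu and Jiang \cite{CLLJ} proved that it is APX-hard and gave a $5/4$-approximation, which Tong and Lin \cite{TL} improved to $6/5$.

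In this paper, we give short proofs of the classification and of the scheme. The results are known, and the contribution lies in the arguments. No result of \cite{CLL} is assumed, and the only outside tool in our algorithms is the classical transportation linear program (LP).

\subsection{Formal Definitions of Problems}

An instance has a set $S$ of $n$ sources with positive integer supplies $a_i$, and a set $T$ of $m$ sinks with positive integer demands $b_j$. The two totals agree. Each edge $ij\in S\times T$ has a fixed cost $f_{ij}\ge 0$ and a unit cost $c_{ij}\ge0$. Numbers are written in binary. A \emph{solution} is a point of
\[
\calX:=\Big\{x\in\R_{\ge0}^{S\times T}\ :\ \sum_j x_{ij}=a_i\ \ \forall i\in S,\quad \sum_i x_{ij}=b_j\ \ \forall j\in T\Big\}.
\]
We minimize $\cost(x):=\sum_{ij\in\supp(x)}(f_{ij}+c_{ij}x_{ij})$, where $\supp(x)$ is the set of edges with $x_{ij}>0$. The minimum is denoted by $\opt$.

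The Pure FCT (PFCT) problem is the case $c=0$. As in \cite{CLL}, the suffix ``-S'' means that $f_{ij}=f_i$ depends only on the source, and the suffix ``-U'' means that every $f_{ij}$ is $1$.

\subsection{Results: $O(1)$-Approximability}

The classification says that, if P $\ne$ NP, the variants with constant-factor approximations are exactly PFCT-S, FCT-U and PFCT-U. Table~\ref{tab:results} shows its quantitative form.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c||c|c|}\hline
 & \multicolumn{2}{c||}{FCT} & \multicolumn{2}{c|}{PFCT}\\\cline{2-5}
 & Ratio & Hardness & Ratio & Hardness\\\hline\hline
general & & Directed Steiner Tree & & Directed Steiner Tree\\\hline
-S & & Set Cover & $2$ & APX-hard\\\hline
-U & $2$ & APX-hard & $6/5$ & APX-hard\\\hline
\end{tabular}
\caption{The six variants.}
\label{tab:results}
\end{table}

We begin with the algorithms, which correspond to Theorems 1--3 of \cite{CLL}. The third ratio is $6/5+\epsilon$ there and $6/5$ in \cite{TL}.

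\begin{theorem}\label{thm:S}
PFCT-S can be approximated within a factor of $2$ in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:FCTU}
FCT-U can be approximated within a factor of $2$ in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:U}
PFCT-U can be approximated within a factor of $6/5$ in polynomial time.
\end{theorem}

The lower bounds correspond to Theorems 4, 6 and 7 of \cite{CLL}. The last of these assumes NP $\neq$ BPP there.

\begin{theorem}\label{thm:DST}
For non-decreasing $\alpha$, a polynomial-time $\alpha(\max\{n,m\})$-approximation for PFCT yields a polynomial-time $\alpha(|V|)$-approximation for Directed Steiner Tree on graphs with vertex set $V$.
\end{theorem}

\begin{theorem}\label{thm:SC}
For some constant $\gamma>0$, approximating FCT-S within $\gamma\ln\max\{n,m\}$ is NP-hard.
\end{theorem}

\begin{theorem}\label{thm:APX}
For some constant $\delta>0$, approximating PFCT-U within $1+\delta$ is NP-hard.
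\end{theorem}

Directed Steiner Tree contains Set Cover, so Theorem~\ref{thm:DST} makes every constant ratio NP-hard for PFCT and FCT. With the theorem of Halperin and Krauthgamer \cite{HK03}, it also excludes the ratio $O(\log^{2-\epsilon}\max\{n,m\})$, unless NP has quasi-polynomial time Las Vegas algorithms. This is Corollary 5 of \cite{CLL}. That corollary is worded as NP-hardness, but it is deduced from \cite{HK03} in the same way, and we state the hypothesis that \cite{HK03} requires.

\subsection{Results: Efficient Parameterized Approximation Scheme (EPAS)}

We also recover Theorem 8 of \cite{CLL}, with the running time obtained there. Here $\poly(m)$ hides a polynomial in the bit length of the numbers.

\begin{theorem}\label{thm:EPAS}
For $\epsilon\in(0,1/2]$, PFCT can be approximated within $1+\epsilon$ in time $(n/\epsilon)^{O(n^2/\epsilon)}\cdot\poly(m)$.
\end{theorem}

The separate bicriteria result of \cite{CLL} is not treated here. \medskip

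\noindent{\bf Organization}\ \ Section~\ref{sec:prelim} lists the background we use, and Section~\ref{sec:overview} compares our arguments with the earlier ones. Sections~\ref{sec:S} and~\ref{sec:U} prove Theorems~\ref{thm:S} and~\ref{thm:U}. Sections~\ref{sec:DST} and~\ref{sec:APX} prove Theorems~\ref{thm:DST} and~\ref{thm:APX}, and Section~\ref{sec:EPAS} gives the EPAS. Theorems~\ref{thm:FCTU} and~\ref{thm:SC} are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $[i]=\{1,\dots,i\}$, and $z(U)=\sum_{u\in U}z_u$ for a vector $z$. The following is the textbook description of basic solutions of the transportation LP (see \cite{Sch}).

\begin{fact}\label{fact:LP}
Suppose some solution is supported in a given edge set. In polynomial time, we can minimize a linear function over all such solutions and obtain an integral minimizer whose support is a forest.
\end{fact}

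Our reductions start from three standard problems. \smallskip

\noindent{\bf Directed Steiner Tree (DST)}\ \ The input is a digraph $(V,E)$ with non-negative arc costs, a root $r$ and terminals $K\subseteq V\setminus\{r\}$. We seek a cheapest subgraph in which $r$ reaches all of $K$. For fixed $\epsilon>0$, there is no polynomial-time $O(\log^{2-\epsilon}|V|)$-approximation unless NP has quasi-polynomial time Las Vegas algorithms \cite{HK03}. \smallskip

\noindent{\bf Set Cover}\ \ We seek the fewest members of a family $\calF$ that cover a set $K$ of size $k$. Approximation within $\frac12\ln k$ is NP-hard, even when $|\calF|$ is bounded by a fixed polynomial in $k$ \cite{DS14}. \smallskip

\noindent{\bf Vertex Cover}\ \ We seek the fewest vertices that touch all edges of a graph. For some $\delta_0>0$, approximation within $1+\delta_0$ is NP-hard on graphs of maximum degree $3$ \cite{AK}.

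\section{Overview of Techniques}\label{sec:overview}

\noindent{\bf $2$-Approximation for PFCT-S}\ \ The algorithm is that of \cite{CLL}, namely the classical northwest corner rule applied after sorting. We also use their observation that the largest demands limit how few sinks a group of sources can serve. They derive the algorithm by uncrossing an LP. They then cut the costs into layers, bound the optimum and count forest edges in each layer, and sum the layers. We replace all of this by a one-to-one charging of edges. \smallskip

\noindent{\bf $6/5$-Approximation for PFCT-U}\ \ The problem amounts to packing balanced sets \cite{CLLJ,CLL}. The proof in \cite{CLL} runs the $(k+1+\epsilon)/3$-approximation for $k$-Set Packing \cite{C13,FY} for three values of $k$, and combines the outcomes by a factor-revealing LP. We need neither tool. Weighted packing of small balanced sets, with an amortized analysis, is the approach of Tong and Lin \cite{TL}. We have not compared our charging with theirs in detail, and claim no priority for this part. With the weight $5-|U|$ on a set $U$, our analysis comes down to counting the edges of one graph. \smallskip

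\noindent{\bf Hardness}\ \ For PFCT and FCT-S we keep the vertex splitting of \cite{CLL}. One cut inequality proves both reductions sound, with no intermediate problem on digraphs. For PFCT-U we encode incidences as digits. This is the familiar device from the hardness of Subset Sum, and the reduction from 3-Dimensional Matching in \cite{CLLJ} is of the same kind. Starting from Vertex Cover gives an exact formula for the optimum, in place of the random demands and error estimates of \cite{CLL}. \smallskip

\noindent{\bf EPAS for PFCT}\ \ We follow the plan of \cite{CLL}: group the sinks by rounded costs, guess the expensive edges among the largest sinks of each group, and solve an LP for the rest. The difficulty is to show that the largest sinks suffice. For this, \cite{CLL} treats star-shaped PFCT-S solutions by comparing the greedy bounds of two residual instances, extends the result to all PFCT-S solutions, and then passes to PFCT. We work in PFCT directly. By averaging, some large sink in the group is almost free in the optimum, and one exchange moves the expensive edges onto it.

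\section{$2$-Approximation for Sink-Independent Fixed Costs (PFCT-S)}\label{sec:S}

In this section, we prove Theorem~\ref{thm:S}. Number the sources and sinks so that $f_1\ge\dots\ge f_n$ and $b_1\ge\dots\ge b_m$. Cut the interval $[0,a(S))$ in two ways, into the pieces
\[
I_i=\big[a([i-1]),\,a([i])\big)\qquad\text{and}\qquad J_j=\big[b([j-1]),\,b([j])\big).
\]
The algorithm lets $x_{ij}$ be the length of $I_i\cap J_j$. Since $I_i$ has length $a_i$ and $J_j$ has length $b_j$, this is a solution. Call $ij$ the \emph{first edge} of sink $j$ if $I_i$ contains the left end of $J_j$. Let $g_1\ge g_2\ge\cdots$ be the costs of the edges used by an optimum solution $x^*$.

\begin{lemma}
If $ij$ is the first edge of sink $j$, then $f_i\le g_j$.
\end{lemma}
\begin{proof}
We have $a([i])>b([j-1])$, and no $j-1$ sinks have total demand above $b([j-1])$. So in $x^*$ the sources $1,\dots,i$ serve at least $j$ sinks. This takes at least $j$ edges, each of cost at least $f_i$.
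\end{proof}

Hence the first edges cost at most $g_1+\dots+g_m\le\opt$. For any other edge $ij$ of $\supp(x)$, the interval $J_j$ contains the left end of $I_i$, so each source has at most one such edge. These edges cost at most $\sum_i f_i$, which is at most $\opt$ because $x^*$ uses every source. Thus $\cost(x)\le2\,\opt$, and Theorem~\ref{thm:S} is proved.

\section{$\frac65$-Approximation for Uniform Fixed Costs (PFCT-U)}\label{sec:U}

Let $N=n+m$. A non-empty set $U\subseteq S\cup T$ is \emph{balanced} if $a(U\cap S)=b(U\cap T)$. A \emph{packing} is a family of disjoint balanced sets, and $\nu$ is the largest size of a packing. The part left uncovered by a packing is empty or balanced, so a largest packing is a partition.

A packing of size $q$ gives a solution of cost at most $N-q$: use a forest inside each member and inside the uncovered part. Conversely, the support of a solution of cost $C$ has at least $N-C$ components, all balanced. Therefore
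\begin{equation}\label{eq:nu}
\opt=N-\nu.
\end{equation}

A balanced pair $\{i,j\}$ belongs to some largest packing. Indeed, if it meets two members $U,U'$, replace them by $\{i,j\}$ and $(U\cup U')\setminus\{i,j\}$. It cannot lie properly inside one member, since that member could be split. So we may buy the edge $ij$ and delete the pair, which lowers $\opt$ by $1$. From now on, all balanced sets have size at least $3$.

\paragraph{Algorithm} Call a balanced set $U$ \emph{small} if $|U|\le5$, and give it the weight $w(U)=5-|U|\in\{0,1,2\}$. We maintain a packing $\calA$ of small sets, initially empty, with total weight $w(\calA)$. While possible, remove at most $5$ sets and insert at most $25$ so that the pair $(w(\calA),|\calA|)$ increases lexicographically. There are $O(N^2)$ steps, and each takes polynomial time. Output the solution given by the final packing $\calA$.

\paragraph{Analysis of Approximation Ratio} Fix a largest packing $\calO$. For $O\in\calO$, let $d(O)$ be the number of members of $\calA$ that it meets. If $O$ is small then $d(O)\ge1$, as otherwise we could insert it.

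For $A\in\calA$, let $\calL_A$ consist of the small sets in $\calO$ that meet $A$ and no other member of $\calA$. The \emph{slack} of $A$ is $s(A)=w(A)-w(\calL_A)$. Form a multigraph on the vertex set $\calA$, in which each $O\in\calO$ with $|O|=3$ and $d(O)=2$ is an edge joining the two members it meets. Let $e(X)$ be the number of edges inside $X\subseteq\calA$.

If $|X|\le5$, the algorithm may exchange $X$ for these $e(X)$ sets together with all $\calL_A$, $A\in X$. There are at most $25$ incoming sets, since they are disjoint and each meets a member of $X$. The exchange cannot gain weight, so
\begin{equation}\label{eq:local}
2e(X)\le s(X)\qquad\text{whenever }|X|\le5.
\end{equation}
In particular, every slack is $0$, $1$ or $2$.

\begin{lemma}\label{lem:edges}
$e(\calA)\le s(\calA)$.
\end{lemma}
\begin{proof}
Call a vertex \emph{heavy} if its slack is $2$, and \emph{light} otherwise. Each heavy vertex with a light neighbor marks one edge to a light neighbor. A heavy vertex is a set of size $3$, so its degree is at most $3$. Its slack therefore pays for its marked edge and for half of each edge to a heavy vertex. The edges still unpaid are unmarked and have a light end. It suffices to show that a light vertex $A$ has at most $s(A)$ unmarked edges.

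Otherwise, choose $s(A)+1\le2$ of them. We grow a subgraph from the single vertex $A$. Its \emph{surplus} is twice its number of edges minus the slack of its vertices, initially $-s(A)$. Add the chosen edges $AA'$ in turn. If $A'$ is light or already present, the surplus rises by at least $1$. If $A'$ is heavy and new, add also the edge marked by $A'$ and its light end. The surplus then rises by at least $4-2-1=1$. We end with at most $5$ vertices and a positive surplus, contradicting \eqref{eq:local}.
\end{proof}

For $O\in\calO$, the number $6-|O|-d(O)$ equals $w(O)$ if $O$ lies in some $\calL_A$, equals $1$ if $O$ is an edge, and is at most $0$ otherwise. Also $\sum_O d(O)\le\sum_A|A|$, since $A$ meets at most $|A|$ members of $\calO$. By Lemma~\ref{lem:edges},
\[
6\nu-N=\sum_{O\in\calO}(6-|O|)\le\sum_{A\in\calA}\big(|A|+w(\calL_A)\big)+e(\calA)\le\sum_{A\in\calA}\big(|A|+w(A)\big)=5|\calA|.
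\]
Our solution thus costs at most $N-|\calA|\le\frac65(N-\nu)=\frac65\,\opt$, which proves Theorem~\ref{thm:U}.

\section{Hardness of PFCT via Directed Steiner Tree (DST)}\label{sec:DST}

Consider a set $V$ with a root $r$ and a set $K\subseteq V\setminus\{r\}$ of $k\ge1$ terminals. Each $v\in V$ gives a source of supply $k$. Each $v\ne r$ also gives a sink, whose demand is $k+1$ if $v\in K$ and $k$ otherwise. Both totals equal $k|V|$. We view the edge from source $u$ to sink $v$ as an arc $uv$ on $V$, which is a loop if $u=v$.

\begin{lemma}\label{lem:reach}
Every arborescence rooted at $r$ and containing $K$ supports a solution, once loops are added. Conversely, in the support of any solution, $r$ reaches all of $K$.
\end{lemma}
\begin{proof}
Send one unit from $r$ to each terminal along the arborescence. Each $v\neq r$ sends out at most $k$ units, and we put the rest of its supply on its loop. Sink $v$ then receives $k$ plus the net flow into $v$, which is its demand.

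Conversely, let $W$ be the set of vertices that $r$ does not reach. The sinks in $W$ are served only by sources in $W$. Hence $k|W|+|W\cap K|\le k|W|$, and $W$ contains no terminal.
\end{proof}

Given a DST instance, delete the vertices that $r$ cannot reach, and add an arc of cost $0$ from every other vertex to $r$. No simple path from $r$ uses a new arc, so the problem is unchanged, and all distances are now finite. Use the sources and sinks above, and let $f_{uv}$ be the distance from $u$ to $v$.

Loops are free, so by Lemma~\ref{lem:reach} the PFCT optimum is at most the DST optimum. Given any PFCT solution, replace each arc of its support by a shortest path. By the same lemma, this is a DST solution, and it costs no more. Since $\max\{n,m\}\le|V|$, Theorem~\ref{thm:DST} follows.

\section{APX-Hardness of PFCT-U from Vertex Cover}\label{sec:APX}

Let $(V,E)$ be a graph of maximum degree $3$ with no isolated vertices. Let $\tau$ be the size of a minimum vertex cover, so $|E|\le3\tau$. Identify the edges with $1,\dots,|E|$. Each edge $e$ is a sink of demand $3^e$, and each vertex $v$ is a source of supply $\sum_{e\ni v}3^e$. One more sink $t$, of demand $\sum_e3^e$, makes the totals equal.

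\begin{lemma}
We have $\opt=|E|+\tau$. Moreover, a solution of cost $C$ yields, in polynomial time, a vertex cover of size at most $C-|E|$.
\end{lemma}
\begin{proof}
A vertex and its incident edges form a balanced set. A maximum independent set gives $|V|-\tau$ disjoint sets of this form, and the remainder, which contains $t$, is one more balanced set. As $N=|V|+|E|+1$, equation \eqref{eq:nu} gives $\opt\le|E|+\tau$.

The support of a solution of cost $C$ has at least $|V|+|E|-C$ components that avoid $t$. Write the supply and the demand of such a component in base $3$. There are no carries, since an edge has only two ends. Comparing digits shows that if the component contains a vertex, it contains all the incident edges. So vertices in different such components are non-adjacent. One vertex from each forms an independent set, whose complement is a vertex cover of size at most $C-|E|$.
\end{proof}

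A $(1+\delta)$-approximate solution therefore gives a vertex cover of size at most $\tau+\delta(|E|+\tau)\le(1+4\delta)\tau$. Taking $\delta=\delta_0/4$ proves Theorem~\ref{thm:APX}.

\section{Efficient Parameterized Approximation Scheme (EPAS) for PFCT}\label{sec:EPAS}

In this section, we prove Theorem~\ref{thm:EPAS}. Let $k=\lceil10n/\epsilon\rceil$. Fact~\ref{fact:LP}, applied to the edges of cost $0$, handles the case $\opt=0$. Otherwise, one of the numbers $2^qf_{ij}$ with $0\le q\le\lceil\log_2(nm)\rceil$ lies in $[\opt,2\,\opt]$, as is seen by taking for $ij$ the costliest edge of an optimum solution. By trying them all and scaling the costs, we may assume
\[
k^2/2\le\opt\le k^2.
\]
Call an edge \emph{expensive} if its cost exceeds $k$, and \emph{cheap} otherwise.

\subsection{Moving the Expensive Edges to Large Sinks}

The \emph{type} of a sink $j$ is the vector $\big(\lfloor\min\{f_{ij},k^2+1\}\rfloor\big)_{i\in S}$. If $f_{ij}\le k^2$ and $j'$ has the same type as $j$, then $f_{ij'}\le f_{ij}+1$. Let $T'$ contain the $k^2+k$ sinks of largest demand of each type, or all sinks of the type if there are fewer. Then $|T'|\le(k^2+k)(k^2+2)^n$.

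\begin{lemma}\label{lem:swap}
Some solution $y$ of cost at most $\opt+3nk$ uses expensive edges only at sinks in $T'$.
\end{lemma}
\begin{proof}
Let $x^*$ be an optimum solution, and let $p_j$ be the total cost of its edges at sink $j$. Call $j\notin T'$ \emph{bad} if one of these edges is expensive. Since $\sum_jp_j\le k^2$, at most $k$ sinks are bad, and at most $k^2$ sinks have $p_j>1$. The type of a bad sink has $k^2+k$ members in $T'$. So we can give each bad sink $j$ its own partner $j'\in T'$ of the same type, with $p_{j'}\le1$.

By the choice of $T'$, we have $\lambda:=b_j/b_{j'}\le1$. For each such pair and all $i\in S$, set
\[
y_{ij}=\lambda x^*_{ij'},\qquad y_{ij'}=x^*_{ij}+(1-\lambda)x^*_{ij'}.
\]
Elsewhere let $y=x^*$. Every source sends the same amount as before, and the two sinks receive $b_j$ and $b_{j'}$.

Sink $j$ now uses the former sources of $j'$. Its edges cost at most $2$ each, so they are cheap, and they cost at most $p_{j'}+n$ in total. Sink $j'$ uses only former sources of $j$ and $j'$, at a cost of at most $p_j+n+p_{j'}$. Each of the at most $k$ pairs thus adds at most $p_{j'}+2n\le3n$ to the cost.
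\end{proof}

\subsection{The Algorithm}

For each set $P\subseteq S\times T'$ of at most $2k$ expensive edges, apply Fact~\ref{fact:LP} to the following LP, if it is feasible:
\[
\min\quad f(P)+\sum_{ij\text{ cheap}}f_{ij}\,\frac{x_{ij}}{b_j}\qquad\text{s.t.}\qquad x\in\calX,\quad x_{ij}=0\ \text{ for all expensive }ij\notin P.
\]
Return the solution of least true cost. There are $k^{O(nk)}=(n/\epsilon)^{O(n^2/\epsilon)}$ choices of $P$.

The solution $y$ of Lemma~\ref{lem:swap} costs at most $2k^2$, so its expensive edges form one of the sets $P$. For this $P$ the LP value is at most $\cost(y)$, because $y_{ij}\le b_j$. Let $x$ be the minimizer found. Its support is a forest, so the degrees of the sinks satisfy $\sum_j(\deg j-1)\le n-1$. Hence fewer than $2n$ edges lie at sinks of degree at least $2$, and the cheap ones among them cost at most $2nk$ in total. Every other edge of the support lies in $P$ or has $x_{ij}=b_j$, and the LP objective pays for it in full. Therefore
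\[
\cost(x)\le\cost(y)+2nk\le\opt+5nk\le\opt+\epsilon k^2/2\le(1+\epsilon)\,\opt,
\]
which proves Theorem~\ref{thm:EPAS}.

\section{Discussion}

The proofs above make the EPAS independent of the analysis of PFCT-S, and the classification independent of the general theory of set packing. They do not settle whether PFCT-S or FCT-U has a ratio below $2$, a question raised in \cite{CLL}. It would also be interesting to know whether the exchange in Lemma~\ref{lem:swap} can be adapted to linear costs.

\appendix

\section{$2$-Approximation for Uniform Fixed Costs with Linear Costs (FCT-U)}

The argument of \cite{CLL} for Theorem~\ref{thm:FCTU} needs no simplification, and we recall it for completeness. Use Fact~\ref{fact:LP} to minimize $\sum c_{ij}x_{ij}$ over $\calX$. The resulting solution has the least possible linear cost and fewer than $n+m$ edges. Every solution has at least $\max\{n,m\}$ edges, so the ratio is at most $2$.

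\section{Set-Cover Hardness for Sink-Independent Fixed Costs (FCT-S)}

Given a Set Cover instance $(K,\calF)$, use the sources and sinks of Section~\ref{sec:DST} with $V=\{r\}\cup\calF\cup K$. The root has fixed cost $1$, and all other sources have fixed cost $0$. The unit cost is $0$ on loops, on arcs from $r$ to sets, and on arcs from a set to its elements. It is $|\calF|$ on all other arcs.

By Lemma~\ref{lem:reach}, a cover of size $q$ gives a solution of cost at most $q$. Conversely, take a solution of cost $C$. Minimizing the linear cost on its support by Fact~\ref{fact:LP}, we make it integral without raising its cost. If it now uses an arc of positive unit cost, then $\calF$ itself is a cover of size at most $C$. If not, Lemma~\ref{lem:reach} shows that the sets served by $r$ cover $K$, and there are at most $C$ of them. So the reduction preserves approximation ratios. On the hard instances $\max\{n,m\}=1+|\calF|+k$ is polynomial in $k$, and Theorem~\ref{thm:SC} follows.

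\end{document}
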